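\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\inc}{\int_{\C^n}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\db}{\overline\partial}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Fock-Sobolev spaces for arbitrary systems]
{Fock-Sobolev spaces for arbitrary systems of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30H20, 32A37, 35E20}
\keywords{Fock space, Fock-Sobolev space, overdetermined system, polynomial ideal}

\begin{abstract}
Cho and Zhu proved that $f^{(m)}$ lies in the Fock space $F^p$ exactly when $z^mf$ does.
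For $0<p\le\infty$ we determine all systems of constant coefficient differential operators
on $\C^n$ that have this property, either literally or modulo solutions of the homogeneous
system. The second version holds for every single operator and for suitable generators of
every polynomial ideal. For an arbitrary system we find all temperate weights that can be
gained, and we show that there is a best power of $|z|$, which is rational and independent of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $dv$ be Lebesgue measure on $\C^n$ divided by $\pi^n$. By a \emph{weight} we mean a
positive continuous function $\omega$ such that
$$\omega(z)\le C(1+|z-a|)^s\omega(a),\qquad z,a\in\C^n,$$
for some $C$ and some $s\ge0$, called an exponent of $\omega$. For a scalar or vector
valued function $f$ and $0<p\le\infty$ put
$$\hat f(z)=|f(z)|e^{-|z|^2/2},\qquad \|f\|_{p,\omega}=\|\omega\hat f\|_{L^p(dv)}.$$
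The entire functions with $\|f\|_{p,\omega}<\infty$ form the Fock space $F^p_\omega$.
We omit $\omega$ when $\omega=1$.

The main theorem of Cho and Zhu \cite[Theorem A]{CZ} states that, for $n=1$,
\begin{equation}
f^{(m)}\in F^p\iff z^mf\in F^p.
\label{cz}
\end{equation}
It has been extended to the full family of derivatives of a given order on $\C^n$ and to
fractional orders (see \cite{CCK}), and in one variable to large classes of radial and
$A_\infty$-type weights \cite{CP,CFP}. Here we allow the differential operator to be arbitrary.

Let $P=(P_1,\dots,P_\ell)$ be a system of polynomials on $\C^n$, not all zero. Write
$P_j^*$ for the polynomial with conjugate coefficients and $D=(\partial_1,\dots,\partial_n)$,
so that $P_j^*(D)$ is the formal adjoint in $F^2$ of multiplication by $P_j$. We define
the Fock-Sobolev space
$$F^{p,P}=\{f\text{ entire}: P_j^*(D)f\in F^p,\ 1\le j\le\ell\}.$$
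It contains every \emph{null solution}, that is, every entire $h$ with $P^*(D)h=0$. When
$n>1$ these may grow arbitrarily fast, so in general \eqref{cz} has to be read modulo null
solutions. For one polynomial and $p=2$, the isometry theorem of Newman and Shapiro
\cite{NS} gives $\|P^*(D)f\|_2\le\|Pf\|_2$ and the solvability of $P^*(D)g=F$ in $F^2$;
see \cite{Ha} for $L^2$ estimates for some systems. The classical theory of general systems
\cite[Chapter 7]{H1} solves such equations up to an unspecified polynomial factor.
Our problem is to find that factor exactly.

The answer is algebraic. For a scalar or vector valued polynomial $Q$ we use H\"ormander's
function $\wt Q(a)=(\sum_\alpha|\partial^\alpha Q(a)|^2)^{1/2}$, which is a weight if
$Q\ne0$. Call a weight $\omega$ \emph{admissible} for $P$ if for each $m$ there are $N$ and $C$
with the following property. For every $a\in\C^n$, every $Q$ of degree at most $m$ in the
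ideal generated by $P$ has a representation
\begin{equation}
Q=\sum_{j=1}^\ell q_jP_j,\qquad \deg q\le N,\qquad \omega(a)\wt q(a)\le C\wt Q(a),
\label{adm}
\end{equation}
where $q=(q_1,\dots,q_\ell)$ may depend on $a$. Since $\wt Q\le C\wt q\wt P$, every
admissible weight is $O(\wt P)$. We call $P$ \emph{balanced} if $\wt P$ itself is admissible.
Thus a balanced system is one that permits division without cancellation.

We prove three theorems.

\begin{thma}
Suppose $0<p\le\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] An entire function $f$ is in $F^{p,P}$ if and only if there is a null solution
$h$ such that $P_j(f-h)\in F^p$ for all $j$.
\item[(b)] The system $P$ is balanced.
\end{enumerate}
Every single nonzero polynomial is balanced, and every nonzero polynomial ideal has a
balanced system of generators.
\end{thma}

\begin{thmb}
Suppose $0<p\le\infty$. The following are equivalent.
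\begin{enumerate}
\item[(a)] An entire function $f$ is in $F^{p,P}$ if and only if $P_jf\in F^p$ for all $j$.
\item[(b)] There is a constant $C$ such that $\wt P\le C|P|$ outside a compact set.
\end{enumerate}
\end{thmb}

\begin{thmc}
Suppose $0<p\le\infty$ and $P$ is any system.
\begin{enumerate}
\item[(a)] A weight $\omega$ is admissible for $P$ if and only if every $f\in F^{p,P}$
differs by a null solution from a function in $F^p_\omega$.
\item[(b)] There is a rational number $\kappa(P)$ such that $(1+|z|)^s$ is admissible
if and only if $s\le\kappa(P)$.
\end{enumerate}
\end{thmc}

The equivalence \eqref{cz} is the case $n=1$, $P=z^m$ of Theorem B. Theorem A shows, for
instance, that $\sum\partial_j^2f\in F^p$ exactly when $(\sum z_j^2)(f-h)\in F^p$ for some
entire $h$ with $\sum\partial_j^2h=0$.

Not every system is balanced. Take $P=(z_1,z_1z_2-1)$. The identity $1=z_2P_1-P_2$ shows that
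$(1+|z|)^{-1}$ is admissible and that $0$ is the only null solution. On the other hand,
$1=q_1P_1+q_2P_2$ forces $q_1(1/t,t)=t$. Hence $\kappa(P)=-1$, and $F^{p,P}$ is not even
contained in $F^p$.

Our main tool is a division formula that is uniform over the translates of a polynomial
module. Its proof combines Grauert's division of power series \cite{Gr}, Douady's idea that
division estimates persist in flat families \cite{Do}, and the weighted integral formulas
of Berndtsson and Andersson \cite{BA} in the form given in \cite{An}. Fock space estimates
for general polynomial modules, including Gaussian division and the use of Hilbert schemes,
also enter the recent proofs of the Arveson-Douglas conjecture by Bruce and Dor-On \cite{BD}
and by Ding, Fang, and Tang \cite{DFT1,DFT2}. We claim no priority for the principle of
division without loss, and we prove in Section 3 the versions that we need. Balanced systems
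are related in spirit to Shalit's stable generating sets \cite{Sh}.

The proofs of Theorems A and C allow several unknown functions and an additional weight on
both sides. We give them in that generality.

\section{Preliminary Estimates}

This section fixes the notation and collects three elementary estimates.

Let $\cP$ be the ring of polynomials, $\cP_m$ the polynomials of degree at most $m$, and
$\cH$ the ring of entire functions. We write $z\cdot w=\sum z_jw_j$, $B(a,\rho)$ for open
balls, and $e_i$ for coordinate vectors. Put
$$K_a(z)=e^{z\cdot\overline a},\qquad k_a=e^{-|a|^2/2}K_a,\qquad
\langle f,g\rangle=\inc f\cdot\overline g\,e^{-|z|^2}\,dv.$$
Note that $\hat k_a(z)=e^{-|z-a|^2/2}$. For polynomials $Q$ of degree at most $m$ we have
\begin{equation}
\wt Q(a)\sim\sup_{B(a,1)}|Q|,\qquad \wt Q(z)\le C(1+|z-a|)^m\wt Q(a),
\label{tilde}
\end{equation}
with constants independent of $Q$, $a$, and $z$.

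An entire function $f$ is \emph{tempered} if $\hat f$ has polynomial growth. If
$f\in\cH^r$ and $Q\in\cP^r$, we put $Q^*(D)f=\sum_iQ_i^*(D)f_i$. Differentiation of the
usual reproducing formula gives, for tempered $f$,
\begin{equation}
Q^*(D)f(a)=\langle f,QK_a\rangle.
\label{rep}
\end{equation}
By $Qf$ we mean the array of all products $Q_if_j$, so that $|Qf|=|Q||f|$. Finally, let
$$f^\#(a)=\sup_{B(a,1)}\hat f,\qquad
\cN_Lf(a)=\sup_{z\in\C^n}\frac{\hat f(z)}{(1+|z-a|)^L}.$$
Clearly $\cN_Lf(a)\le(1+|z-a|)^L\cN_Lf(z)$.

\begin{lem}
Suppose $0<p\le\infty$, $\omega$ has exponent $s$, and $L>s+2n/p$. Then
$$\|\omega\cN_Lf\|_{L^p}+\|\omega\cN_Lf\|_{L^\infty}\le C\|f\|_{p,\omega}$$
for all entire $f$. In particular, $F^p_\omega$ is complete and consists of tempered functions.
\label{max}
\end{lem}

\begin{proof}
The case $p=\infty$ is immediate. For $p<\infty$, the subharmonicity of $|f/k_z|^p$ gives
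$\hat f(z)^p\le C\int_{B(z,1)}\hat f^p\,dv$. Therefore
$$[\omega(a)\cN_Lf(a)]^p\le C\inc\frac{[\omega(z)\hat f(z)]^p}{(1+|z-a|)^{p(L-s)}}\,dv(z).$$
Now integrate in $a$, or take the supremum over $a$.
\end{proof}

\begin{lem}
Suppose $Q\ne0$ is a polynomial and $f$ is entire.
\begin{enumerate}
\item[(a)] $|Q^*(D)f(a)|e^{-|a|^2/2}\le C\wt Q(a)\cN_Lf(a)$, where $C$ depends on $Q$ only
through its degree.
\item[(b)] $\|Qf\|_{p,\omega}\sim\|f\|_{p,\omega\wt Q}$ for every weight $\omega$ and
$0<p\le\infty$.
\end{enumerate}
\label{poly}
\end{lem}

\begin{proof}
In (a) we may assume that $f$ is tempered. By \eqref{rep} the left side is at most
$\inc|Q(z)|\hat f(z)e^{-|z-a|^2/2}\,dv(z)$, and we apply \eqref{tilde}.

Part (b) is a classical argument, and it suffices to treat scalar $Q$ and $f$. Choose a unit
vector $\xi$ with $|Q(\xi)|\ge c\,\wt Q(0)$. Dividing $t\mapsto Q(t\xi)$ by a finite Blaschke
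product, we get a polynomial $q$ with the same modulus on the unit circle, no zeros in the
open disk, and degree at most $m=\deg Q$. Then $|q(1)|\le2^m|q(0)|$, and the maximum principle
for $q(t)f(t\xi)$ gives $\wt Q(0)|f(0)|\le C\sup_{B(0,1)}|Qf|$. Applied to the translates of
$Q$ and $f/k_a$, this becomes $\wt Q(a)\hat f(a)\le C(Qf)^\#(a)$. Now use Lemma~\ref{max}.
The opposite inequality follows from $|Q|\le\wt Q$.
\end{proof}

\begin{lem}
Suppose $\phi\ge0$ is measurable and has polynomial growth, and $\Lambda$ is a linear
functional on the functions of exponential type in $\cH^r$ such that
$|\Lambda(u)|\le\inc\phi\,u^\#\,dv$. Then $\Lambda(u)=\langle u,g\rangle$ for some
$g\in\cH^r$ with
$$\hat g(z)\le C\inc\phi(a)e^{-|z-a|^2/4}\,dv(a).$$
\label{fun}
\end{lem}

\begin{proof}
The Taylor polynomials of a function of exponential type have a common bound $Ce^{C|z|}$.
By dominated convergence, $\Lambda$ can be applied to the Taylor series term by term. Thus
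$$g_i(z)=\overline{\Lambda(K_ze_i)}=\sum_\alpha\overline{\Lambda(w^\alpha e_i)}\,
\frac{z^\alpha}{\alpha!}$$
is entire. It satisfies the stated bound because $k_z^\#(a)\le Ce^{-|z-a|^2/4}$. By
\eqref{rep}, $\Lambda(u)=\langle u,g\rangle$ for monomials $u$, and dominated convergence
gives the general case.
\end{proof}

\section{Division in Polynomial Modules}

Throughout this section $M$ is a submodule of $\cP^r$. Let $M_j=M\cap\cP_j^r$, with $M_j=0$
for $j<0$, and let $\cH M$ be the set of finite combinations of elements of $M$ with entire
coefficients. Our goals are Propositions \ref{gauss} and \ref{ext}.

We begin with a form of Grauert's division theorem. Let $\cO$ be the ring of convergent power
series at $0$. Fix positive numbers $\lambda_1,\dots,\lambda_n,\mu_1,\mu_2,\dots$ that are
linearly independent over the rationals. The \emph{order} of a monomial $a^\alpha e_i$ is
$\lambda\cdot\alpha+\mu_i$; distinct monomials have distinct orders. For $t>0$ let
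$A_t\subset\cO$ be the Banach algebra of series $\sum c_\alpha a^\alpha$ with
$\sum|c_\alpha|t^{\lambda\cdot\alpha}<\infty$.

\begin{lem}
Suppose $T$ is a $k\times m$ matrix of polynomials. For all small $t$ there is a bounded linear
map $S:A_t^k\to A_t^m$ such that $TSu=u$ for $u\in A_t^k\cap T\cO^m$.
\label{grauert}
\end{lem}

\begin{proof}
Give $A_t^k$ the weighted $\ell^1$ norm in which a monomial of order $s$ has norm $t^s$. The
initial monomial of a nonzero series is the one of least order. By Dickson's lemma there are
finitely many $G_j=Tb_j$, $b_j\in\cO^m$, with initial monomials $x_j$, such that the initial
monomial of every nonzero element of $T\cO^m$ is a multiple of some $x_j$. Normalize the
coefficient of $x_j$ in $G_j$ to be $1$. For small $t$ we have $b_j\in A_t^m$ and
$\|G_j-x_j\|\le\|x_j\|/2$.

If a monomial $x$ is a multiple of some $x_j$, fix a factorization $x=a^\beta x_j$ and put
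$S_0x=a^\beta b_j$, $Rx=0$. Otherwise put $S_0x=0$, $Rx=x$. These maps extend boundedly, and
$E=TS_0+R$ satisfies $\|E-1\|\le1/2$. Let $S=S_0E^{-1}$. If $u\in A_t^k\cap T\cO^m$, then
$u-TSu=RE^{-1}u$ lies in $T\cO^m$ and contains no multiple of any $x_j$. So it is zero.
\end{proof}

We now regard the elements of $\cP^r$ as polynomials in a variable $w$, and use $a$ as a second
variable. Let $X$ be the set of all sequences $J=(J_j)$ of subspaces $J_j\subset\cP_j^r$ with
$$\dim J_j=\dim M_j,\qquad J_j+w_1J_j+\cdots+w_nJ_j\subset J_{j+1}.$$
This is a closed subset of a countable product of Grassmannians, so it is compact and
metrizable. It contains $(M_j)$ and all its translates. By homogenization, $\bigoplus_jJ_j$ is a
graded submodule of $\C[w_0,\dots,w_n]^r$, and hence is finitely generated.

Let $\Lambda^k$ be the space of constant $(k,0)$-forms in $da_1,\dots,da_n$, and let $\delta$ be
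interior multiplication by $\sum(a_i-w_i)\partial/\partial a_i$. Given an integer $d$, put
$$C_k(J)=\Lambda^k\otimes J_{d-k}\quad(k\ge0),\qquad C_{-1}(J)=\C^r.$$
For a function $U(a;w)$ of $a$ with values in $C_k(J)$, define a function $\delta_kU$ with values
in $C_{k-1}(J)$ by $\delta_kU=\delta U$ if $k\ge1$, and $\delta_0U(a)=U(a;a)$. Then
$\delta_k\delta_{k+1}=0$.

\begin{lem}
There is an integer $d=d(M)\ge0$ such that, for every $J\in X$, the sequence
$$0\to\cO\otimes C_n(J)\to\cdots\to\cO\otimes C_0(J)\to\cO^r$$
is exact. Moreover, $M_d$ generates $M$.
\label{exact}
\end{lem}

\begin{proof}
Let $K^j(J)$ be the complex with terms $\Lambda^k\otimes(J_{j-k}/J_{j-k-1})$, $0\le k\le n$,
whose differential is interior multiplication by $-\sum w_i\partial/\partial a_i$. It is the
part of degree $j$ of the Koszul complex of the finitely generated graded module
$\bigoplus J_j/J_{j-1}$. The homology of that Koszul complex is finite dimensional, so $K^j(J)$
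has no homology for large $j$. We show that the threshold can be chosen independently of $J$.

Only finitely many $J\in X$ are spanned by monomials (compare \cite{Ma}). Otherwise a sequence
of distinct ones would converge to some $J$. Its members would eventually agree with $J$ in any
given degree. They would then contain the generators of $\bigoplus J_j$, and so equal $J$ by
dimension. Choose $d$ so that $K^j(J)$ has no homology when $j>d$ and $J$ is spanned by
monomials. For general $J$, multiplying each monomial of order $s$ by $t^s$ transforms $J$ into
some $J^t\in X$, and $K^j(J^t)$ is isomorphic to $K^j(J)$. As $t\to0$, $J^t$ converges to the
member of $X$ spanned by the initial monomials of $J$. Exactness is an open condition on finite
complexes of fixed dimensions. Hence $K^j(J)$ has no homology for any $j>d$ and $J\in X$.

Let $L^j$ be the complex with terms $\C[a]\otimes\Lambda^k\otimes J_{j-k}$, $0\le k\le n$, and
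differential $\delta$. Then $L^j/L^{j-1}=\C[a]\otimes K^j(J)$. So the inclusion of $L^d$ in
$\bigcup L^j$ induces isomorphisms in homology. With $J_\infty=\bigcup J_j$, this union is the
Koszul complex of
$$J_\infty[a]=\bigoplus_\alpha(a-w)^\alpha J_\infty$$
with respect to the regular sequence $a_1-w_1,\dots,a_n-w_n$. Its higher homology vanishes, and
the substitution $w=a$ identifies its zeroth homology with $J_\infty\subset\C[a]^r$. This proves
the exactness with $\C[a]$ in place of $\cO$, and shows that $J_d$ generates $J_\infty$. It
remains to recall that $\cO$ is flat over $\C[a]$.
\end{proof}

Fix this $d$ and write $C_k$ for $C_k((M_j))$. If $U$ is a form whose coefficients are
polynomials $Q_I$ in $w$, put $|U|_a=(\sum\wt Q_I(a)^2)^{1/2}$. On $C_{-1}$ this is the Euclidean
norm. We shall need both values of a parameter $\tau\in\{0,1\}$. For a function or form $U$
defined on a set $\Omega$, write
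$$\|U\|_\Omega=\sup_{a\in\Omega}|U(a)|_a\,e^{-\tau|a|^2/2}.$$

\begin{lem}
Suppose $0<\rho\le1$. There are $\rho'\in(0,\rho)$ and $C$ such that, for all $b\in\C^n$ and
$0\le k\le n$, there is a linear map $\Sigma$ from bounded holomorphic functions
$U:B(b,\rho)\to C_{k-1}$ to holomorphic functions $B(b,\rho')\to C_k$ with these properties.
\begin{enumerate}
\item[(a)] $\|\Sigma U\|_{B(b,\rho')}\le C\|U\|_{B(b,\rho)}$.
\item[(b)] $\delta_k\Sigma U=U$ if $k\ge1$ and $\delta_{k-1}U=0$, or if $k=0$ and $U\in\cH M$.
\end{enumerate}
\label{local}
\end{lem}

\begin{proof}
We may assume $\tau=0$, since $U\mapsto k_b\Sigma(U/k_b)$ then serves for $\tau=1$. Translating
both $a$ and $w$ moves $b$ to $0$ and replaces $(M_j)$ by another member of $X$. The norms
$|\cdot|_a$, $|a|\le1$, are uniformly equivalent. By compactness it is enough to construct the
maps at $0$, with uniform bounds, for all $J$ near a given $J^0\in X$.

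Identify $C_k(J)$ with $C_k(J^0)$ by orthogonal projection. Then $\delta_k$ becomes a matrix of
polynomials in $a$, of bounded degree, which depends continuously on $J$. Let $\delta_k^0$ be its
value at $J^0$. Take $t$ so small that Lemma~\ref{grauert} applies to each $\delta_k^0$ and the
closed polydisk with radii $t^{\lambda_i}$ lies in $B(0,\rho)$. Put $Y_k=A_t\otimes C_k(J^0)$ and
let $S_k:Y_{k-1}\to Y_k$ be the maps given by that lemma, with $S_{n+1}=0$. By
Lemma~\ref{exact},
$$S_k\delta_k^0+\delta_{k+1}^0H_k=1\ \text{ on }Y_k,\qquad\text{where }
H_k=S_{k+1}(1-S_k\delta_k^0),\quad 0\le k\le n.$$
Thus $E_k=S_k\delta_k+\delta_{k+1}H_k$ satisfies $\|E_k-1\|\le1/2$ for $J$ near $J^0$. The
operator $E_k$ preserves $\ker\delta_k$, and so does its inverse, by the Neumann series. It
follows that every $U\in\ker\delta_k$ equals $\delta_{k+1}H_kE_k^{-1}U$. It also follows that
$\delta_kE_k^{-1}\delta_{k+1}=0$, so
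$$\delta_k=\delta_kE_k^{-1}E_k=\delta_kE_k^{-1}S_k\delta_k.$$
Hence $\Sigma=E_k^{-1}S_k$ satisfies $\delta_k\Sigma U=U$ for $U\in\delta_kY_k$. This covers both
cases of (b), the second because $M_d$ generates $M$. Finally, Cauchy's estimates bound the norm
of $A_t$ by the supremum on $B(0,\rho)$, and that norm dominates the supremum on a smaller ball.
This gives (a).
\end{proof}

Next we glue the local solutions. All forms are forms in $a$, and we put $\nabla=\delta-\db$.
This is an antiderivation with $\nabla^2=0$.

\begin{lem}
For $\tau\in\{0,1\}$ there is a linear map that assigns to each $u\in\cH^r$ a smooth form
$\Phi=\Phi_0+\cdots+\Phi_n$, where $\Phi_k$ has bidegree $(k,k)$ and coefficients in $M_{d-k}$,
such that
\begin{enumerate}
\item[(a)] $(|\Phi(a)|_a+|\db\Phi(a)|_a)e^{-\tau|a|^2/2}\le C\|u\|_{B(a,1)}$ for all $a$;
\item[(b)] if $u\in\cH M$, then $\Phi_0(a;a)=u(a)$ and $\nabla\Phi=0$.
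\end{enumerate}
\label{forms}
\end{lem}

\begin{proof}
Let $\rho_{-1}=1$, and let $\rho_k$ be the radius that Lemma~\ref{local} associates with
$\rho_{k-1}/2$. Take a smooth partition of unity $\{\chi_\nu\}$ consisting of translates of one
function along a lattice $\{b_\nu\}$, with $\chi_\nu$ supported in $B(b_\nu,\rho_n/4)$. We use
only tuples of indices for which the supports have a common point. Starting with
$U_\emptyset=u$, define $U_{\nu_0\dots\nu_k}:B(b_{\nu_0},\rho_k)\to C_k$ by
$$U_{\nu_0\dots\nu_k}=\Sigma V_{\nu_0\dots\nu_k},\qquad
V_{\nu_0\dots\nu_k}=\sum_{i=0}^k(-1)^iU_{\nu_0\dots\nu_{i-1}\nu_{i+1}\dots\nu_k}.$$
This is legitimate, since the last sum is defined and bounded on $B(b_{\nu_0},\rho_{k-1}/2)$.
Put
$$\Phi_k=(-1)^{k(k+1)/2}\sum\chi_{\nu_0}\,\db\chi_{\nu_1}\wedge\cdots\wedge\db\chi_{\nu_k}
\wedge U_{\nu_0\dots\nu_k}.$$
Repeated use of Lemma~\ref{local}(a) bounds $U_{\nu_0\dots\nu_k}$ in terms of
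$\max_i\|u\|_{B(b_{\nu_i},1/2)}$. These functions are holomorphic, so (a) follows.

Let $u\in\cH M$. Then $\delta_0U_\nu=u$, so $\Phi_0(a;a)=u(a)$. By induction,
$\delta_kU_{\nu_0\dots\nu_k}=V_{\nu_0\dots\nu_k}$ for all $k$: the identity for $k-1$ makes the
terms of $\delta_{k-1}V_{\nu_0\dots\nu_k}$ cancel in pairs, and Lemma~\ref{local}(b) applies.
Insert this in $\delta\Phi_k$, $k\ge1$. The terms with $i\ge1$ disappear because
$\sum\db\chi_\nu=0$. Since $\sum\chi_\nu=1$, the terms with $i=0$ add up to $\db\Phi_{k-1}$.
Thus $\nabla\Phi=0$.
\end{proof}

The next formula is taken from the theory in \cite{An}; we include its short proof. The integral
of a form means the integral of its $(n,n)$ component. Let
$$\beta=\sum d\overline a_j\wedge da_j,\qquad
\Gamma=\exp\Big(-\nabla\sum\overline a_j\,da_j\Big)
=e^{w\cdot\overline a-|a|^2}\sum_{k=0}^n\frac{\beta^k}{k!}.$$
Then $\nabla\Gamma=0$, $\beta^n/n!=(2\pi i)^n\,dv$, and $\int\Gamma=(2\pi i)^n$.

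\begin{lem}
For each $w$ there is a form $\cB$ with $|\cB(a)|\le C(|a-w|^{-1}+|a-w|^{1-2n})$ such that
$$\inc\Psi=(2\pi i)^n\Psi_0(w)+\inc\cB\wedge\nabla\Psi$$
whenever $\Psi=\Psi_0+\cdots+\Psi_n$ is smooth, $\Psi_k$ has bidegree $(k,k)$, and
$|\Psi|+|\nabla\Psi|=O(|a|^{-2n-1})$ at infinity.
\label{kopp}
\end{lem}

\begin{proof}
For $a\ne w$ put $\eta=|a-w|^{-2}\sum(\overline a_j-\overline w_j)\,da_j$ and
$\cB=\sum_{k\ge0}\eta\wedge(\db\eta)^k$; the terms with $k\ge n$ vanish. Since
$\nabla\eta=1-\db\eta$, we have $\nabla\cB=1$, and so
$\nabla(\cB\wedge\Psi)=\Psi-\cB\wedge\nabla\Psi$. The $(n,n)$ component of the left side is minus
the exterior derivative of the $(n,n-1)$ component of $\cB\wedge\Psi$. Apply Stokes' theorem on
$\varepsilon<|a-w|<1/\varepsilon$ and let $\varepsilon\to0$. The only boundary term that survives
is the integral of $\Psi_0\,\eta\wedge(\db\eta)^{n-1}$ over the inner sphere. By homogeneity it
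tends to $c_n\Psi_0(w)$, where $c_n$ depends only on $n$. The choice $\Psi=\Gamma$ shows that
$c_n=(2\pi i)^n$.
\end{proof}

\begin{pro}
There is a linear map that assigns to each $u\in\cH^r$ a smooth function
$a\mapsto Q_a[u]\in M_d$ with
\begin{equation}
\wt{Q_a[u]}(a)\le Ce^{|a|^2/2}u^\#(a)
\label{qa}
\end{equation}
and the following property. For tempered $u$ the function
$$T_Mu(z)=\inc Q_a[u](z)K_a(z)e^{-|a|^2}\,dv(a)$$
belongs to $\cH M$, and it equals $u$ if $u\in\cH M$.
\label{gauss}
\end{pro}

\begin{proof}
Use Lemma~\ref{forms} with $\tau=1$, and define $Q_a[u]$ by
$$\sum_{k=0}^n\Phi_k(a)\wedge\frac{\beta^{n-k}}{(n-k)!}=Q_a[u]\,\frac{\beta^n}{n!}.$$
Then \eqref{qa} holds, and by \eqref{tilde},
\begin{equation}
|Q_a[u](z)K_a(z)|e^{-|a|^2-|z|^2/2}\le Ce^{-|z-a|^2/4}u^\#(a).
\label{ker}
\end{equation}
Let $u$ be tempered. The coordinates of $Q_a[u]$ in a fixed basis of $M_d$ are bounded by
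$e^{|a|^2/2}$ times a polynomial in $|a|$. So the integral converges and $T_Mu\in\cH M$. If also
$u\in\cH M$, then for fixed $w$ the form $\Psi=\Phi\wedge\Gamma$ decreases rapidly,
$\nabla\Psi=0$, and $\Psi_0(w)=u(w)$. Lemma~\ref{kopp} gives $T_Mu(w)=u(w)$.
\end{proof}

Replacing the Gaussian by a rational function, we can pass from local analytic bounds to
polynomials of bounded degree.

\begin{pro}
For each integer $m\ge0$ there are $N$ and $C$ with the following property. Suppose
$q\in\cP_m^r$, $b\in\C^n$, and for every $a$ there is $u\in q+\cH M$ with
$$\sup_{B(a,1)}|u|\le(1+|a-b|)^m.$$
Then there is $q'\in q+M$ with $\deg q'\le N$ and $\wt{q'}(b)\le C$.
\label{ext}
\end{pro}

\begin{proof}
Let $\Phi$ be the form assigned to $q$ by Lemma~\ref{forms} with $\tau=0$. Put $L=d+m+2n+2$,
$\theta=(1+|a-b|^2)^{-1}\sum(\overline a_j-\overline b_j)\,da_j$, and
$$\Gamma_b=(1-\nabla\theta)^L=\left(\frac{1+(w-b)\cdot\overline{(a-b)}}{1+|a-b|^2}
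+\db\theta\right)^L.$$
This form is a polynomial of degree at most $L$ in $w$. We have $\nabla\Gamma_b=0$, and the
scalar part of $\Gamma_b$ is $1$ at $a=w$.

Let $|w-b|\le1$. Then $|\Gamma_b|\le C(1+|a-b|)^{-L}$, while $\Phi$ and $\nabla\Phi$ are
$O(|a|^{d+m+1})$ at infinity. The integral $R=(2\pi i)^{-n}\int\Phi\wedge\Gamma_b$ therefore
converges in the finite dimensional space $M_{d+L}$, and Lemma~\ref{kopp} gives
$$q(w)-R(w)=[q(w)-\Phi_0(w;w)]-\frac1{(2\pi i)^n}\inc\cB\wedge\nabla\Phi\wedge\Gamma_b.$$
By linearity and Lemma~\ref{forms}(b), neither the bracket nor $\nabla\Phi$ changes when $q$ is
replaced by an element of $q+\cH M$. At each point we may thus estimate them with the function
$u$ that the hypothesis provides for that point. By Lemma~\ref{forms}(a) and \eqref{tilde}, the
bracket has modulus at most $C$, and
$$|\nabla\Phi(a;w)|\le C(1+|a-b|)^{d+m+1},$$
with $C$ independent of $q$ and $b$. Hence $|q-R|\le C$ on $B(b,1)$. Take $q'=q-R$ and $N=d+L$.
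\end{proof}

\section{The Fock-Sobolev spaces $F^{p,P}$}

We now prove Theorem C. Let $P_1,\dots,P_\ell\in\cP^r$ generate the module $M\ne0$, and let
$d=d(M)$. The unknown $f$ takes values in $\C^r$. Admissible weights and balanced systems are
defined by \eqref{adm}, with $Q\in M_m$. The introduction dealt with $r=1$.

Let $Z=\{R\in\cP^\ell:\sum R_jP_j=0\}$ be the module of relations. We use the standard fact that
\begin{equation}
\Big\{u\in\cH^\ell:\sum u_jP_j=0\Big\}=\cH Z,
\label{flat}
\end{equation}
which follows from the flatness of convergent power series over polynomials and Cartan's
Theorem B; see \cite[Chapter 7]{H1}. We also fix a linear map $S:M_d\to\cP^\ell$ with
$Q=\sum(SQ)_jP_j$. By \eqref{tilde} there is $s_0\ge0$ such that
\begin{equation}
\wt{SQ}(a)\le C(1+|a|)^{s_0}\wt Q(a),\qquad Q\in M_d,\ a\in\C^n.
\label{crude}
\end{equation}

Call $F\in\cH^\ell$ \emph{compatible} if $R^*(D)F=0$ for all $R\in Z$. Every $P^*(D)f$ is
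compatible. If $F$ is compatible and $Q=\sum q_jP_j\in M$, then $F_Q=q^*(D)F$ does not depend on
the choice of $q\in\cP^\ell$.

\begin{lem}
Suppose $F$ is tempered and compatible, and let
$$\phi(a)=e^{-|a|^2/2}\sup\big\{|F_Q(a)|/\wt Q(a):0\ne Q\in M_d\big\}.$$
Then there is $g\in\cH^r$ such that $P^*(D)g=F$ and
$$\hat g(z)\le C\inc\phi(a)e^{-|z-a|^2/4}\,dv(a).$$
\label{solve}
\end{lem}

\begin{proof}
By \eqref{crude} and Lemma~\ref{poly}(a), $\phi$ has polynomial growth. For $u$ of exponential
type put
$$\Lambda(u)=\inc\big\langle(SQ_a[u])K_a,F\big\rangle e^{-|a|^2}\,dv(a).$$
By \eqref{rep} and \eqref{qa}, $|\Lambda(u)|\le C\int\phi\,u^\#\,dv$. Lemma~\ref{fun} gives a
function $g$ with the required bound and $\Lambda(u)=\langle u,g\rangle$.

Now let $u=\sum q_jP_j$, where $q\in\cP^\ell$, and consider
$$R(z)=\inc(SQ_a[u])(z)K_a(z)e^{-|a|^2}\,dv(a)-q(z).$$
The coefficients of $SQ_a[u]$ are $O(e^{2|a|})$ by \eqref{qa} and \eqref{tilde}. So the integrand,
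multiplied by $e^{-|z|^2/2}$, has modulus at most
$$C(1+|z|)^Ce^{2|a|-|a|^2/2-|z-a|^2/2}.$$
It follows that $R$ is entire and $\hat R(z)\le Ce^{-|z|^2/5}$, and Fubini's theorem gives
$\langle R,F\rangle=\Lambda(u)-\langle q,F\rangle$.

By Proposition~\ref{gauss}, $\sum R_jP_j=T_Mu-u=0$, so $R\in\cH Z$ by \eqref{flat}. Apply the same
proposition to the module $Z$. It gives $R=\int R_aK_ae^{-|a|^2}\,dv(a)$ with $R_a\in Z$. By
\eqref{ker} and the decay of $\hat R$, we may pair this with $F$ under the integral sign. Since
$\langle F,R_aK_a\rangle=R_a^*(D)F(a)=0$, we obtain $\langle R,F\rangle=0$. Thus
$$\Big\langle\sum q_jP_j,g\Big\rangle=\langle q,F\rangle,\qquad q\in\cP^\ell.$$
For $q=z^\alpha e_j$ this says that $\partial^\alpha P_j^*(D)g(0)=\partial^\alpha F_j(0)$. Hence
$P^*(D)g=F$.
\end{proof}

\begin{thm}
Suppose $0<p\le\infty$ and $\sigma$, $\omega$ are weights. The following are equivalent.
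\begin{enumerate}
\item[(a)] Every $f\in\cH^r$ with $P^*(D)f\in F^p_\sigma$ differs by a null solution from some
$g\in F^p_{\sigma\omega}$.
\item[(b)] For each $m$ there is $C$ such that, for all $a\in\C^n$ and $Q\in M_m$, there is
$u\in\cH^\ell$ with $Q=\sum u_jP_j$ and $\omega(a)\sup_{B(a,1)}|u|\le C\wt Q(a)$.
\item[(c)] The weight $\omega$ is admissible for $P$.
\item[(d)] The condition defining admissibility holds for $m=d$.
\end{enumerate}
In that case we can choose $g$ with $\|g\|_{p,\sigma\omega}\le C\|P^*(D)f\|_{p,\sigma}$, and
we can choose $N$ in \eqref{adm} to depend only on $P$, $m$, and an exponent of $\omega$.
\label{main}
\end{thm}

\begin{proof}
Clearly (c) implies (d). Assume (d), and let $F=P^*(D)f\in F^p_\sigma$. Fix a large $L$. At each
point $a$, compute $F_Q(a)$ from the representation \eqref{adm}. Lemma~\ref{poly}(a) gives
$\phi\le C\cN_LF/\omega$. The solution $g$ in Lemma~\ref{solve} therefore satisfies
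$$\hat g(z)\le C\inc\frac{\cN_LF(a)}{\omega(a)}\,e^{-|z-a|^2/4}\,dv(a)
\le C\,\frac{\cN_LF(z)}{\omega(z)}.$$
By Lemma~\ref{max}, $\|g\|_{p,\sigma\omega}\le C\|F\|_{p,\sigma}$. This proves (a) and the norm
estimate.

Next assume (a). The compatible elements of $F^p_\sigma$ form a closed subspace $Y$. The
functions $g\in F^p_{\sigma\omega}$ with $P^*(D)g\in F^p_\sigma$ form a complete space under the
graph quasi-norm. By Lemma~\ref{solve} and (a), $P^*(D)$ maps this space onto $Y$. The open
mapping theorem, which is valid for quasi-Banach spaces, shows that each $F\in Y$ equals
$P^*(D)g$ with $\|g\|_{p,\sigma\omega}\le C\|F\|_{p,\sigma}$. Let $Q=\sum q_jP_j\in M_m$, with
$q\in\cP^\ell$. By \eqref{rep} and Lemmas \ref{max} and \ref{poly},
\begin{equation}
|\langle qk_a,F\rangle|=|Q^*(D)g(a)|e^{-|a|^2/2}
\le\frac{C\wt Q(a)}{\sigma(a)\omega(a)}\,\|F\|_{p,\sigma},\qquad F\in Y.
\label{test}
\end{equation}

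We construct suitable test functions $F$. For fixed $z$ and $j$, consider the functional
$$\Lambda(u)=(u-T_Zu)_j(z)\,e^{-|z|^2/2}.$$
By \eqref{ker} it satisfies the hypothesis of Lemma~\ref{fun} with $\phi(a)=Ce^{-|z-a|^2/4}$.
Hence $\Lambda(u)=\langle u,F\rangle$, where $\hat F(w)\le Ce^{-|z-w|^2/8}$. In particular,
$\|F\|_{p,\sigma}\le C\sigma(z)$. Since $\Lambda(RK_b)=0$ for all $R\in Z$ and $b\in\C^n$, this
$F$ is compatible. So \eqref{test} shows that $U=qk_a-T_Z(qk_a)$ satisfies
$$\hat U(z)\le\frac{C\wt Q(a)\sigma(z)}{\sigma(a)\omega(a)},\qquad z\in\C^n.$$
Also $\sum U_jP_j=Qk_a$, because $T_Z(qk_a)\in\cH Z$. Thus $u=U/k_a$ has the properties in (b).

Finally assume (b), and let $s$ be an exponent of $\omega$. As $M_m$ is finite dimensional, there
is an integer $m'\ge m+s$ such that each $Q\in M_m$ equals $\sum q_jP_j$ with $\deg q\le m'$. Fix
$b\in\C^n$ and $Q\ne0$. For every $a$, the function $u$ in (b) lies in $q+\cH Z$ by \eqref{flat},
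and
$$\sup_{B(a,1)}|u|\le C\,\frac{\wt Q(a)}{\omega(a)}
\le C(1+|a-b|)^{m'}\,\frac{\wt Q(b)}{\omega(b)}.$$
Apply Proposition~\ref{ext} to the module $Z$ and a constant multiple of $q$. We get $q'\in q+Z$
with $\deg q'\le N$ and $\omega(b)\wt{q'}(b)\le C\wt Q(b)$, where $N$ depends only on $Z$ and
$m'$. This proves (c) and the last assertion.
\end{proof}

The uniform bound for $N$ lets us reach the endpoint in the scale of power weights.

\begin{thm}
There is a rational number $\kappa$ such that $(1+|z|)^s$ is admissible for $P$ if and only if
$s\le\kappa$.
\label{order}
\end{thm}

\begin{proof}
By \eqref{crude} and Theorem~\ref{main}, the weight is admissible if $s\le-s_0$. It is not
admissible if $s>\deg P$, because admissible weights are $O(\wt P)$. The remaining power weights
have a common exponent. So one number $N$ serves in \eqref{adm}, with $m=d$, for all of them that
are admissible. Increase $N$ so that $S(M_d)\subset\cP_N^\ell$.

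Let $\gamma(a)$ be the supremum of all $c\ge0$ such that every $Q\in M_d$ equals $\sum q_jP_j$
with $\deg q\le N$ and $c\,\wt q(a)\le\wt Q(a)$. Then
$$C^{-1}(1+|a|)^{-s_0}\le\gamma(a)\le C\wt P(a).$$
For $-s_0\le s\le\deg P$, Theorem~\ref{main} shows that $(1+|z|)^s$ is admissible exactly when it
is $O(\gamma)$. By the Tarski-Seidenberg theorem, $t\mapsto\inf_{|a|=t}\gamma(a)$ is
semialgebraic. A positive semialgebraic function is asymptotic at infinity to $ct^\kappa$ with
$c>0$ and $\kappa$ rational; see \cite[Appendix A.2]{H2}. This $\kappa$ lies in $[-s_0,\deg P]$
and has the required property.
\end{proof}

Theorems \ref{main} and \ref{order} together give Theorem C.

\section{Balanced Systems}

It remains to study the largest possible weight, $\omega=\wt P$. We first show that it can always
be reached by changing the generators, which does not change the null solutions.

\begin{pro}
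Every single nonzero element of $\cP^r$ is balanced. Every nonzero submodule $M$ of $\cP^r$ has
a balanced system of generators.
\label{gen}
\end{pro}

\begin{proof}
A product of nonzero polynomials is nonzero. By compactness of unit spheres and translation,
$\wt q\,\wt P\le C\,\wt{qP}$ for $q\in\cP$ and $P\in\cP^r$ of bounded degree. This proves the
first assertion.

For the second, let $Q_1,\dots,Q_k$ be a basis of $M_d$. Enumerate the Taylor coefficients at $a$
of the components of $Q\in\cP_d^r$ as $c_i(Q,a)$. The matrix $W(a)=(c_i(Q_j,a))$ has polynomial
entries and rank $k$. Let $\Delta_I(a)$ be its minor on a set $I$ of $k$ rows, and put
$\Delta=\max_I|\Delta_I|>0$. By Taylor's formula, $W(z)$ is obtained from $W(a)$ by left
multiplication with a matrix of polynomials in $z-a$. The Cauchy-Binet formula therefore gives
\begin{equation}
\Delta(z)\sim\Delta(a),\qquad|z-a|\le1.
\label{slow}
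\end{equation}

For $i\in I$, let $E_{I,i}(a,w)$ be the determinant obtained from $\Delta_I(a)$ by replacing row
$i$ with $(Q_1(w),\dots,Q_k(w))$. For fixed $a$ it belongs to $M_d$, and each of its Taylor
coefficients at $w=a$ is zero or, up to sign, a maximal minor of $W(a)$. So
$|E_{I,i}(a,w)|\le C\Delta(w)$ for $|a-w|\le1$. Now expand in the \emph{first} variable:
$$E_{I,i}(a,w)=\sum_\alpha(a-w)^\alpha G_{I,i,\alpha}(w),\qquad
G_{I,i,\alpha}(w)=\frac{(\partial_a^\alpha E_{I,i})(w,w)}{\alpha!}.$$
The sum is finite. Each $G_{I,i,\alpha}$ is a combination of $Q_1,\dots,Q_k$ with polynomial
coefficients, so it lies in $M$. Let $G$ be the system of all these polynomials. Cauchy's
estimates give $|G|\le C\Delta$, and then $\wt G\le C\Delta$ by \eqref{slow} and \eqref{tilde}.

Given $a$, choose $I$ with $|\Delta_I(a)|=\Delta(a)$. By Cramer's rule, every $Q\in M_d$ satisfies
$$Q(w)=\sum_{i\in I}\frac{c_i(Q,a)}{\Delta_I(a)}E_{I,i}(a,w)
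=\sum_{i\in I}\sum_\alpha\frac{c_i(Q,a)(a-w)^\alpha}{\Delta_I(a)}\,G_{I,i,\alpha}(w).$$
In particular, $G$ generates $M$. The coefficients $q$ in the last sum have bounded degree, and
$$\wt G(a)\wt q(a)\le C\Delta(a)\cdot\frac{\wt Q(a)}{\Delta(a)}=C\wt Q(a).$$
This is condition (d) of Theorem~\ref{main} for the system $G$ and the weight $\wt G$.
\end{proof}

The next result completes the proof of Theorem A.

\begin{thm}
Suppose $0<p\le\infty$ and $\sigma$ is a weight. Then $P$ is balanced if and only if, for every
$f\in\cH^r$,
$$P^*(D)f\in F^p_\sigma\iff P(f-h)\in F^p_\sigma\text{ for some null solution }h.$$
In that case $\|P^*(D)f\|_{p,\sigma}\sim\inf_h\|P(f-h)\|_{p,\sigma}$, where $h$ runs over the
null solutions.
\label{equiv}
\end{thm}

\begin{proof}
For every system and every null solution $h$, Lemmas \ref{max} and \ref{poly} give
$$\|P^*(D)f\|_{p,\sigma}\le C\|f-h\|_{p,\sigma\wt P}\sim\|P(f-h)\|_{p,\sigma}.$$
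So the implication from right to left always holds. The other implication is condition (a) of
Theorem~\ref{main} with $\omega=\wt P$, and that theorem also supplies the remaining estimate.
\end{proof}

We finish by deciding when the null solution can be omitted. This is Theorem B.

\begin{thm}
Suppose $r=1$ and $0<p\le\infty$. Then $F^{p,P}=\{f\in\cH:Pf\in F^p\}$ if and only if
$\wt P\le C|P|$ outside a compact set.
\label{literal}
\end{thm}

\begin{proof}
Assume that the two spaces coincide. Locally uniform convergence and the quantity
$\|P^*(D)f\|_p$ together make $F^{p,P}$ a complete metrizable topological vector space. By the
closed graph theorem and Lemma~\ref{poly}(b), there are $C$ and $\rho$ such that
$$\|f\|_{p,\wt P}\le C\Big(\|P^*(D)f\|_p+\sup_{B(0,\rho)}|f|\Big),\qquad f\in F^{p,P}.$$
Take $f=k_a$, for which $P_j^*(D)f=\overline{P_j(a)}\,k_a$. We obtain
$$\wt P(a)\le C\big(|P(a)|+e^{\rho|a|-|a|^2/2}\big).$$
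Since $\wt P$ is bounded below by a positive constant, the last term can be absorbed for large
$|a|$.

Conversely, assume $\wt P\le C|P|$ outside a compact set. We verify condition (b) of
Theorem~\ref{main} for $\omega=\wt P$. If it fails, there are $m$, points $a_\nu$, and
$Q_\nu\in M_m$ with $\wt Q_\nu(a_\nu)=1$ such that
\begin{equation}
\wt P(a_\nu)\sup_{B(a_\nu,1)}|u|\ge\nu
\label{bad}
\end{equation}
for every entire solution of $\sum u_jP_j=Q_\nu$. As $M_m$ is finite dimensional,
$|a_\nu|\to\infty$. Along a subsequence, $P(a_\nu+\cdot)/\wt P(a_\nu)$ converges to a system
$P^\infty$. Our assumption and \eqref{tilde} give $|P^\infty(z)|\ge c(1+|z|)^{-\deg P}$
everywhere. By the Nullstellensatz, $\sum b_jP_j^\infty=1$ for some $b\in\cP^\ell$. Put
$$b^\nu=\frac{b(\cdot-a_\nu)}{\wt P(a_\nu)},\qquad R_\nu=1-\sum b^\nu_jP_j.$$
For large $\nu$ we have $|R_\nu|\le1/2$ on $B(a_\nu,1)$. If $Q_\nu=\sum q_jP_j$, then for every $k$
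$$u=Q_\nu(1+R_\nu+\cdots+R_\nu^{k-1})\,b^\nu+R_\nu^k\,q$$
solves $\sum u_jP_j=Q_\nu$. For $k$ sufficiently large, the left side of \eqref{bad} is bounded by
a constant independent of $\nu$. This contradiction shows that $P$ is balanced.

The common zeros of the $P_j$ form a compact algebraic set, hence a finite one. By the
Nullstellensatz, $M$ contains for each $i$ a nonzero polynomial in $z_i$ alone. Every null
solution $h$ thus satisfies an ordinary differential equation with constant coefficients in each
variable. It is therefore an exponential polynomial, and $Ph\in F^p$. The conclusion now follows
from Theorem~\ref{equiv}.
\end{proof}

\end{document}
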